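# Subsystems of probabilistic timed automata induce Farkas certificates: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jantsch, Funke and Baier showed that every subsystem of a probabilistic timed automaton induces Farkas certificates in every finite time-abstracting bisimulation quotient, supported on the classes that the subsystem meets. We give a one-page proof from linear programming duality. It does not use preservation of reachability probabilities under bisimulation, the finite-state version of the theorem, or any termination hypothesis. We also give short proofs of a converse and of their theorem that comparing volumes of subsystems is PP-hard.

## 1. Previous work and what is new

Funke, Jantsch and Baier [2, Theorem 5.4] proved that witnessing subsystems of a finite Markov decision process (MDP) correspond to supports of *Farkas certificates*, which are solutions of certain linear inequalities. The main theorem of Jantsch, Funke and Baier [1, Theorem 3.3] extends the passage from subsystems to certificates to probabilistic timed automata (PTAs). It is Theorem 1 below.

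After comparing single transitions of the automaton and the subsystem, the proof in [1] has three layers.

1. It builds an auxiliary infinite-state system and transfers schedulers between that system and the subsystem.
2. It invokes a lemma that bisimulation quotients preserve minimal and maximal reachability probabilities [1, Lemma 2.2]. The proof of this lemma uses a finite-horizon induction and then a limit of an infinite sequence of schedulers.
3. It invokes the finite-state theorem of [2]. That theorem rests on the linear programming characterization of reachability probabilities and on Farkas' lemma.

I know of no simpler proof. The later certificate results in [4, 5, 6] concern finite MDPs. Jantsch's thesis [3] also develops this theory, but I have not been able to consult its full text.

**What is new.** Our proof keeps the comparison of single transitions and removes all three layers. We apply duality first: if the certificate does not exist, then a dual vector does, and we interpret that vector directly in the timed subsystem. Reachability probabilities of the quotient never appear. The whole proof is in Section 3.

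The two ways of interpreting a vector are classical. One uses it as a supermartingale. The other normalizes a flow to obtain a randomized scheduler [7, 8]. See [9] for the connection between flows and terminating schedulers in finite MDPs.

Sections 4 and 5 are supplements. Section 4 treats the converse [1, Proposition 3.11]. Section 5 proves the only other theorem of [1], PP-hardness of volume comparison, and strengthens it from Turing to many-one reductions.

## 2. Definitions and statement

We follow [1].

**Automata.** A *zone* is a set of clock valuations defined by integer bounds, strict or not, on clocks and on differences of two clocks.

A PTA $\mathcal T$ has finitely many locations, among them three distinct locations $l_0$, goal and fail. Each location $l$ has an invariant zone $\mathrm{inv}(l)$ and finitely many *edges* $(g,\alpha,\mu)$. Here $g$ is a zone called the guard, $\alpha$ is a label, and $\mu$ is a distribution on pairs $(C,l')$ of a set of clocks and a location.

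A *state* is a pair $(l,v)$ with $v\in\mathrm{inv}(l)$. The initial state is $s_0=(l_0,0)$. There are two kinds of *move* from $(l,v)$.

- A delay $t$, labelled $\tau$, leads to $(l,v+t)$. It is allowed if the invariant holds throughout.
- An edge $(g,\alpha,\mu)$ with $v\in g$ draws an outcome $(C,l')$ from $\mu$. It leads to $(l',v[C:=0])$ if this is a state, and to fail otherwise.

As in the quotient in [1, Theorem 3.3], goal and fail each count as one absorbing state. Time passes freely there.

A *scheduler* chooses a move after each finite history. If no move is available, the run is stuck. A scheduler is *time-divergent* if elapsed time diverges almost surely, and *terminating* if it reaches goal or fail almost surely. Terminating schedulers are thus time-divergent.

We write $\Pr^{\max}_{\mathcal T}$ and $\Pr^{\min}_{\mathcal T}$ for the supremum and infimum, over time-divergent schedulers, of the probability of reaching goal from $s_0$. The notation presupposes that such a scheduler exists.

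**Subsystems.** An edge $(g',\alpha,\mu')$ *restricts* $(g,\alpha,\mu)$ if $g'\subseteq g$ and $\mu'(C,l')\in\{0,\mu(C,l')\}$ whenever $l'\ne\mathrm{fail}$.

A *subsystem* $\mathcal T'$ is a PTA on a subset of the locations, with the same clocks and the same $l_0$, goal and fail, such that at each of its locations $l$:

- **(S1)** $\mathrm{inv}'(l)\subseteq\mathrm{inv}(l)$.
- **(S2)** Every edge of $\mathcal T'$ restricts an edge of $\mathcal T$.

It is *strong* if, in addition:

- **(S3)** Every edge $(g,\alpha,\mu)$ of $\mathcal T$ has a restriction in $\mathcal T'$ with guard $g\cap\mathrm{inv}'(l)$.
- **(S4)** If $v\in\mathrm{inv}'(l)$, $t\ge0$ and $v+t\in\mathrm{inv}(l)$, then $v+t\in\mathrm{inv}'(l)$.

The definition in [1] also puts injectivity conditions on the correspondence of edges. We do not need them.

**The quotient.** Fix a partition of the states of $\mathcal T$ into finitely many classes, two of which are $\{\mathrm{goal}\}$ and $\{\mathrm{fail}\}$. Let $S$ be the set of the other classes, and let $[s]$ be the class of $s$.

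A move from a state in $E\in S$ induces a *row* $a=(E,\alpha,p_a)$, where $\alpha$ is its label and $p_a$ is the distribution of the class of its target. We say that $a$ is *at* $E$.

The partition is a *probabilistic time-abstracting bisimulation* if every row at $E$ is induced by some move from **every** state in $E$. There are then finitely many rows. They are the state–action pairs of the quotient MDP $\mathcal M$.

**Certificates.** For a row $a$ at $E$ and a class $F\in S$, put
$$A(a,F)=\mathbf 1_{E=F}-p_a(F),\qquad b(a)=p_a(\mathrm{goal}),\qquad \delta(F)=\mathbf 1_{F=[s_0]}.$$
The *Farkas certificates* for the lower bound $\lambda$ are the elements of
$$\mathcal P^{\max}(\lambda)=\{y\ge0:\ yA\le\delta,\ yb\ge\lambda\},$$
$$\mathcal P^{\min}(\lambda)=\{z\ge0:\ Az\le b,\ z([s_0])\ge\lambda\}.$$
A vector $z$ is *supported on* $R\subseteq S$ if it vanishes outside $R$. A vector $y$ is supported on $R$ if it vanishes on all rows at classes outside $R$.

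> **Theorem 1** ([1, Theorem 3.3]). Let $\mathcal T$ be a PTA with a finite probabilistic time-abstracting bisimulation as above. Let $\mathcal T'$ be a subsystem, and let $S'\subseteq S$ consist of the classes that contain a state of $\mathcal T'$.
>
> **(a)** $\mathcal P^{\max}(\Pr^{\max}_{\mathcal T'})$ contains a vector supported on $S'$.
>
> **(b)** If $\mathcal T'$ is strong, then $\mathcal P^{\min}(\Pr^{\min}_{\mathcal T'})$ contains a vector supported on $S'$.

## 3. The proof

We use linear programming duality [10, §7.4] in the following form.

> **Duality.** Let $B$ be a real matrix, $c$ and $d$ vectors with $d\ge0$, and $\lambda\in\mathbb R$. If no $u\ge0$ satisfies $Bu\le d$ and $cu\ge\lambda$, then some $w\ge0$ satisfies $wB\ge c$ and $wd<\lambda$.

Indeed, the program $\max\{cu:u\ge0,\ Bu\le d\}$ is then feasible and bounded. Its optimum is attained, is less than $\lambda$, and equals the dual optimum.

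### Comparing moves

Say that a move of $\mathcal T'$ from $s$ is *below* a row $a$ at $[s]$ if it enters each $F\in S\cup\{\mathrm{goal}\}$ with probability at most $p_a(F)$.

**Observation.** Let $s\notin\{\mathrm{goal},\mathrm{fail}\}$ be a state of $\mathcal T'$.

1. Every move of $\mathcal T'$ from $s$ is below some row at $[s]$.
2. If $\mathcal T'$ is strong, then for every row $a$ at $[s]$, some move of $\mathcal T'$ from $s$ is below $a$.

*Proof.* By (S1), a delay of $\mathcal T'$ is a delay of $\mathcal T$. If an edge enabled in $\mathcal T'$ restricts $e$, then $e$ is enabled in $\mathcal T$. Each possible outcome that avoids fail in $\mathcal T'$ has the same probability and target under $e$. With (S2), this gives (1).

For (2), bisimulation provides a move of $\mathcal T$ from $s$ that induces $a$. If it is a delay, (S4) allows it in $\mathcal T'$. If it is an edge, (S3) provides an enabled restriction. ∎

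### Removing the support condition

Delete from $A$, $b$ and $\delta$ the classes outside $S'$ and the rows at those classes. It suffices to find certificates for this smaller system and extend them by zero. Each deleted inequality then has a nonpositive left side and a nonnegative right side.

For the rest of this section, $F$ ranges over $S'$, and $a$ over the rows at classes in $S'$.

### Proof of (a)

Let $\lambda=\Pr^{\max}_{\mathcal T'}$ and suppose there is no certificate. Duality with $B=A^{\mathsf T}$ gives $z\ge0$ with $z([s_0])<\lambda$ and $Az\ge b$. That is,
$$z(E)\ \ge\ p_a(\mathrm{goal})+\sum_F p_a(F)\,z(F)\qquad\text{for every row $a$ at }E\in S'.\tag{1}$$

On the states of $\mathcal T'$, define $f(\mathrm{goal})=1$, $f(\mathrm{fail})=0$, and $f(s)=z([s])$ otherwise. Every move is below a row, so by (1) no move increases $f$ in expectation. The run $s_0,s_1,\dots$ of any scheduler therefore satisfies
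$$\Pr(s_n=\mathrm{goal})\ \le\ \mathbb E f(s_n)\ \le\ z([s_0])\qquad\text{for all }n.$$
Hence $\lambda\le z([s_0])$, a contradiction. ∎

### Proof of (b)

Let $\lambda=\Pr^{\min}_{\mathcal T'}$ and suppose there is no certificate. Duality with $B=A$ gives $y\ge0$ with $yb<\lambda$ and $yA\ge\delta$. That is,
$$Y(F):=\sum_{a\text{ at }F}y(a)\ \ge\ \delta(F)+\sum_a y(a)\,p_a(F)\qquad\text{for every }F\in S'.\tag{2}$$

Run $\mathcal T'$ as follows until it reaches goal or fail. In state $s$, draw a row $a$ at $[s]$ with probability $y(a)/Y([s])$, and play a fixed move from $s$ below $a$. Such a move exists by the Observation. By (2), $Y$ is positive on every class of $S'$ that this run can visit.

We claim that each row $a$ is drawn at most $y(a)$ times in expectation. Suppose this holds for the first $n$ steps, as it does for $n=0$. Every visit to $F$ is either initial or follows a draw. So the expected number of visits to $F$ among $s_0,\dots,s_n$ is at most
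$$\delta(F)+\sum_a y(a)\,p_a(F)\ \le\ Y(F).$$
Each such visit draws a given row $a$ at $F$ with probability $y(a)/Y(F)$. The bound therefore holds for the first $n+1$ steps, and the claim follows.

The expected number of steps is thus at most $\sum_a y(a)<\infty$, so the run terminates almost surely. It reaches goal with probability at most $\sum_a y(a)b(a)<\lambda$.

To remove the randomization, make all draws in advance, independently for each step and each class with $Y>0$. Each outcome defines a deterministic scheduler. By Fubini's theorem, almost all of these schedulers are terminating, and their average probability of reaching goal is less than $\lambda$. So some terminating, hence time-divergent, scheduler reaches goal with probability less than $\lambda$. This contradicts the definition of $\lambda$. ∎

### A remark on hypotheses

The paper [1] assumes that every time-divergent scheduler is terminating. The results of [2] assume that every scheduler of the finite MDP is terminating. We used neither assumption.

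Avoiding the second one matters. Let $l_0$ have invariant $x\le1$ and a single unguarded edge to goal. In any finite quotient, two states $(l_0,x)$ are equivalent, so $\mathcal M$ has a reachable $\tau$-loop. Its minimal reachability probability is therefore $0$, whereas $\Pr^{\min}_{\mathcal T}=1$.

With the definitions as printed, both the hypothesis of [2] and the minimum case of [1, Lemma 2.2] fail in this example. Theorem 1 is unaffected: $z\equiv1$ is a certificate. The next section shows that such certificates still give valid bounds for the timed automaton.

## 4. The converse

Let $R\subseteq S$ and $R^+=R\cup\{\mathrm{goal}\}$. We also regard these as sets of states. Say that a subsystem $\mathcal T'$ *keeps* $R$ if, for every state $s$ in $R$:

- $s$ is a state of $\mathcal T'$;
- the edges enabled at $s$ in $\mathcal T$ and in $\mathcal T'$ give the same set of successor distributions, after restriction to the states in $R^+$.

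For example, $\mathcal T$ keeps $S$. The induced subsystems $\mathcal T_R^w$ and $\mathcal T_R^s$ of [1, Definition 3.9], read with goal retained, keep $R$ by construction. Their invariants and guards lose no state in $R$, and they redirect only outcomes that never lead from $R$ to $R^+$.

> **Proposition 2.** Suppose that $\mathcal T'$ keeps $R$.
>
> **(a)** If $y\in\mathcal P^{\max}(\lambda)$ is supported on $R$, then the supremum over all schedulers of $\mathcal T'$ of the probability of reaching goal is at least $\lambda$. This supremum equals $\Pr^{\max}_{\mathcal T'}$ if $\mathcal T'$ has a time-divergent scheduler from every state.
>
> **(b)** If $z\in\mathcal P^{\min}(\lambda)$ is supported on $R$, then every terminating scheduler of $\mathcal T'$ reaches goal with probability at least $\lambda$. Under the standing assumption of [1] that time-divergent schedulers terminate, $\Pr^{\min}_{\mathcal T'}\ge\lambda$.

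*Proof.* Let $s$ be a state in $R$. Every move of $\mathcal T'$ from $s$ agrees with some row at $[s]$ on the classes in $R^+$. Conversely, every row $a$ at $[s]$ with $p_a(R^+)>0$ agrees in this way with a move of $\mathcal T'$ from $s$. For edges, this follows from the definition and bisimulation. For delays, use also that invariants are convex.

(a) Let $m(s)$ be the supremum in question when starting from $s$. Put $w(E)=\inf_{s\in E}m(s)$ for $E\in R$, and $w=0$ elsewhere. For a row $a$ at $E\in R$ and $s\in E$,
$$m(s)\ \ge\ b(a)+\sum_{F\in R}p_a(F)\,w(F).$$
This is trivial if $p_a(R^+)=0$. Otherwise, play the matching move and continue nearly optimally. Taking the infimum over $s$ gives $(Aw)(a)\ge b(a)$ wherever $y(a)>0$. Hence
$$\lambda\le yb\le yAw\le w([s_0])\le m(s_0).$$
For the last assertion, follow any scheduler for $n$ steps, switch to a time-divergent one, and let $n\to\infty$.

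(b) Define $f$ from $z$ as in Section 3. No move of $\mathcal T'$ decreases $f$ in expectation. This is trivial where $f=0$, and on $R$ it follows from $Az\le b$. Thus $\mathbb E f(s_n)\ge\lambda$ for all $n$. Since $f$ is bounded, $\mathbb E f(s_n)$ tends to the probability of reaching goal under any terminating scheduler. ∎

The proviso in (a) is not stated in [1], but some such condition is needed. Let $l_0$ have invariant $x=0$ and one edge, leading to goal or $l_1$ with probability $1/2$ each. Let $l_1$ have invariant $x\le1$ and one edge to fail, guarded by $x=1$. Take $R$ to consist of the clock regions $\{(l_0,0)\}$ and $\{(l_1,0)\}$. Weight $1$ on the edge of $l_0$ is a certificate for $\lambda=1/2$. But $\mathcal T_R^w$ gets stuck in $l_1$, so it has no time-divergent scheduler.

## 5. Comparing volumes

The *volume* of a PTA is the sum of the Lebesgue volumes of its invariants. In [1, Theorem 4.11], comparing the volumes of two subsystems is shown to be PP-hard under Turing reductions. That proof relies on the #P-hardness of computing volumes of order polytopes, due to Brightwell and Winkler [11].

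This result can be avoided, because a box cut by a halfspace becomes a zone when written in partial sums. We can then use the inclusion–exclusion idea of Dyer and Frieze [12]. Constants are written in binary, as in [1].

> **Theorem 3.** Deciding whether $\mathrm{vol}(\mathcal T_1)\le\mathrm{vol}(\mathcal T_2)$, for two subsystems of a PTA, is PP-hard under polynomial-time many-one reductions.

*Proof.* We reduce from the standard PP-hard problem: given a NAND circuit and $k\ge1$, is the number $N$ of accepted inputs at least $k$?

*Step 1: the usual reduction to subset sum.* Take a 0/1 variable for each input and gate. For a gate $r=\mathrm{NAND}(p,q)$, add a fresh 0/1 variable $h$ and the equation
$$p+q+2r+h=3.$$
This forces the correct value of $r$ and determines $h$. Require the output to equal $1$. For each of the $m$ variables $u$ so far, add a variable $\bar u$ and the equation $u+\bar u=1$.

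The system has $n=2m$ variables and exactly $N$ solutions, each with exactly $m$ ones. Multiply the $j$th equation by $10^j$ and add. No carries occur, so we obtain one equivalent equation $\sum_i w_iu_i=t$ with positive integers $w_i$ and $t$. Write $w(I)=\sum_{i\in I}w_i$.

*Step 2: zones.* With $x_0=0$, let $V(c)$ be the volume of the zone
$$0\le x_i-x_{i-1}\le nw_i\quad(1\le i\le n),\qquad x_n\le c.$$
Passing to the coordinates $x_i-x_{i-1}$ preserves volume. Inclusion–exclusion over their upper bounds gives
$$V(c)=\frac1{n!}\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}\max\{c-nw(I),0\}^n.$$

Fix an integer $e\ge0$. On $[ne,ne+n]$, the function $c\mapsto\max\{c-nw(I),0\}^n$ is a monic polynomial of degree $n$ if $w(I)\le e$, and is zero otherwise. Its $n$th finite difference is accordingly $n!$ or $0$. Thus
$$D(e):=\sum_{j=0}^n(-1)^{n-j}\binom nj V(ne+j)=\sum_{I:\,w(I)\le e}(-1)^{|I|}.$$
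It follows that
$$N-k=(-1)^m\bigl(D(t)-D(t-1)\bigr)-k\cdot\mathrm{vol}([0,1]^n).$$
The right side is a sum of $2n+3$ terms $\gamma\cdot\mathrm{vol}(Z)$. The integers $\gamma$ and the bounded zones $Z$ are computable in polynomial time.

*Step 3: the automaton.* Add one clock. For each term, create a location with invariant $Z\times[0,|\gamma|]$. Add $l_0$, goal and fail, each with the unit cube as invariant. Give every location one unguarded edge that resets all clocks. This edge leads to goal, except at fail, where it is a loop.

Both subsystems retain $l_0$, goal and fail. In addition, $\mathcal T_1$ retains the locations with $\gamma<0$, and $\mathcal T_2$ those with $\gamma>0$. Then $\mathrm{vol}(\mathcal T_2)-\mathrm{vol}(\mathcal T_1)=N-k$. ∎

## References

1. S. Jantsch, F. Funke, C. Baier. Minimal witnesses for probabilistic timed automata. ATVA 2020, LNCS 12302, 501–517. Numbering refers to arXiv:2007.00637.
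2. F. Funke, S. Jantsch, C. Baier. Farkas certificates and minimal witnesses for probabilistic reachability constraints. TACAS 2020. arXiv:1910.10636.
3. S. Jantsch. *Certificates and Witnesses for Probabilistic Model Checking.* Dissertation, TU Dresden, 2022.
4. C. Baier, C. Chau, S. Klüppelholz. Certificates and witnesses for multi-objective queries in Markov decision processes. arXiv:2406.08175, 2024.
5. C. Baier, C. Chau, V. Drobitko, S. Jantsch, S. Klüppelholz. Certificates and witnesses for multi-objective ω-regular queries in Markov decision processes. arXiv:2508.17859, 2025.
6. K. Chatterjee, T. Quatmann, M. Schäffeler, M. Weininger, T. Winkler, D. Zilken. Fixed point certificates for reachability and expected rewards in MDPs. arXiv:2501.11467, 2025.
7. L. C. M. Kallenberg. *Linear Programming and Finite Markovian Control Problems.* Mathematical Centre Tracts 148, 1983.
8. K. Etessami, M. Kwiatkowska, M. Y. Vardi, M. Yannakakis. Multi-objective model checking of Markov decision processes. *Logical Methods in Computer Science* 4(4), 2008.
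9. M. Guillot, G. Stauffer. The stochastic shortest path problem: a polyhedral combinatorics perspective. arXiv:1702.03186, 2017.
10. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
11. G. Brightwell, P. Winkler. Counting linear extensions. *Order* 8 (1991), 225–242.
12. M. E. Dyer, A. M. Frieze. On the complexity of computing the volume of a polyhedron. *SIAM Journal on Computing* 17 (1988), 967–974.
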